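\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{The Marshall sign rule under weak frustration:\\
vanishing of the critical coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the spin-$\frac12$ Heisenberg antiferromagnet on a bipartite
lattice, frustrated by a second-neighbor coupling $J>0$. Numerical studies
from the 1990s suggest that the Marshall sign rule for the ground state stays
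exact up to a critical coupling with a positive infinite-volume limit. We prove
that the critical coupling tends to zero. It is of exact order $1/N$ on a ring
of $N$ spins, and it is $O(1/L)$ on the $L\times L$ honeycomb torus. For the
square-lattice $J_1$--$J_2$ model it tends to zero along elongated tori whose
two periods both diverge. The proofs use positive test functions supported on
configurations close to a domain wall.
\end{abstract}

\section{Introduction: model, results and motivation}

\subsection{Model}

Let $(V,E_1)$ be a finite connected bipartite graph with $N$ sites, whose
sublattices $A$ and $B$ have $N/2$ sites each. Let $D$ be its maximal degree,
and let $E_2$ be a set of pairs of sites at graph distance two. Each site
carries a spin $\frac12$, and for $J\ge0$ the Hamiltonian is
\begin{equation}\label{ham}
H_J=\sum_{\{x,y\}\in E_1}\mathbf S_x\cdot\mathbf S_y
+J\sum_{\{x,y\}\in E_2}\mathbf S_x\cdot\mathbf S_y .
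\end{equation}
In the usual notation, $J=J_2/J_1$.

Every spin multiplet has a member of zero magnetization, so we work in that
sector throughout. A \emph{configuration} is the set $\eta\subset V$ of up
spins, and $\Omega=\{\eta\subset V:|\eta|=N/2\}$. We write a state as
\begin{equation}\label{marshall}
\Psi=\sum_{\eta\in\Omega}(-1)^{|\eta\cap A|}\,\psi(\eta)\,|\eta\rangle
\end{equation}
and identify it with the function $\psi$, which we take to be real.

The theorem of Marshall, Lieb and Mattis \cite{Ma55,LiMa62} states that $H_0$
has a unique ground state, that this state is a singlet (it has total spin
zero), and that it can be normalized so that $\psi(\eta)>0$ for all
$\eta\in\Omega$.

We say that the \emph{sign rule} holds at $J$ if $H_J$ has a singlet ground
state with $\psi\ge0$. We say that the \emph{strict sign rule} holds at $J$ if
$H_J$ has a ground state with $\psi>0$. The word `singlet' matters only when
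the ground state is degenerate. Indeed, a unique ground state has a definite
total spin, and if it is nonnegative then it is not orthogonal to the ground
state of $H_0$. The \emph{critical coupling} of the graph is
\begin{equation}
J_c=\sup\{J\ge0:\text{ the sign rule holds at every point of }[0,J]\}.
\end{equation}
The question is whether $J_c$ stays bounded away from zero as the graph grows.

\subsection{Results}

The first theorem concerns lattices on which all pairs at distance two
interact. This is the case for the $J_1$--$J_2$ model on the chain and on the
honeycomb lattice.

\begin{theorem}\label{thm:shell}{\bf (Complete second shell)}

Suppose that the graph is $D$-regular with $D\ge2$, and that $E_2$ consists of
all pairs at distance two. Suppose that, for some $\eta_0\in\Omega$, the set
$M$ of edges between $\eta_0$ and its complement is a matching. Put
\[
J_0=16D(D-1)\frac{|M|}{N}.
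\]
If $J_0<1$, then $J_c\le J_0$, and the strict sign rule fails at every
$J\in(J_0,1]$.
\end{theorem}

In the square-lattice $J_1$--$J_2$ model only the diagonals of the plaquettes
belong to $E_2$. For integers $W,L\ge3$, let $T_{W,L}$ be the quotient of
$\Z^2$ by the periods $(W,-W)$ and $(L,L)$. It has $2WL$ sites.

\begin{theorem}\label{thm:square}{\bf (Square lattice)}

Consider the $J_1$--$J_2$ model on $T_{W,L}$, and put
\[
J_0=\frac{80\,W^2}{L}.
\]
If $J_0<1$, then $J_c\le J_0$, and the strict sign rule fails at every
$J\in(J_0,1]$.
\end{theorem}

In the opposite direction we have a bound valid on every graph.

\begin{theorem}\label{thm:lower}{\bf (Persistence of the sign rule)}

If $0\le J\le 1/(50D|E_1|)$, then the ground state of $H_J$ is unique, is a
singlet, and obeys the strict sign rule.
\end{theorem}

\begin{corollary}\label{cor}{\bf (Vanishing of the critical coupling)}

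The following bounds hold for all sufficiently large even $N$, $L$ and $W$.
\begin{itemize}
\item[(1)] For the $J_1$--$J_2$ ring with $N$ sites,
\[
\frac1{100N}\le J_c\le\frac{64}N .
\]
\item[(2)] For the $J_1$--$J_2$ model on the honeycomb torus with $L\times L$
cells, $J_c\le96/L$.
\item[(3)] On $(\Z/L\Z)^d$ with all pairs at distance two coupled,
$J_c\le64d(2d-1)/L$.
\item[(4)] For the square-lattice $J_1$--$J_2$ model on $T_{W,W^3}$,
$J_c\le80/W$.
\end{itemize}
\end{corollary}

Sections \ref{sec:history} and \ref{sec:walls} describe earlier work, the
mechanism behind the proofs, and what is left open. Section \ref{sec:particles}
rewrites the model in terms of particles. Section \ref{sec:confinement}
contains the main argument, and the theorems are deduced in
Section \ref{sec:proofs}.

\subsection{The sign rule with and without frustration}\label{sec:history}

At $J=0$ the signs in \eqref{marshall} make all off-diagonal entries of the
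Hamiltonian nonpositive, and the sign rule follows from the Perron--Frobenius
theorem. This argument breaks down for every $J>0$. On a fixed graph its
conclusion survives for small $J$ by continuity, but continuity says nothing
about how the admissible range depends on the volume.

Richter, Ivanov and Retzlaff \cite{RiIvRe94} examined the question for the
square lattice by exact diagonalization and spin-wave theory. They found
violations at strong frustration, and argued that the rule survives a finite
amount of it. Zeng and Parkinson \cite{ZePa95} and Voigt, Richter and Ivanov
\cite{VoRiIv97} computed critical couplings of finite chains. Their
extrapolations gave a positive limit of about $0.03$. Corollary \ref{cor}(1)
shows that the limit is zero and identifies the rate. We know of no earlier
proof that $J_c$ tends to zero for any of these models.

The signs \eqref{marshall} are widely used as an input for variational
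calculations in frustrated magnets; see for example \cite{ChNeCa19,We20}. Our
theorems concern exact validity. They are compatible with the rule being a very
accurate approximation.

\subsection{Fast domain walls}\label{sec:walls}

Think of up spins as particles, and consider a configuration in which they fill
one half of the system. Its diagonal energy exceeds the ground state energy by
an amount of order $N$. In the eigenvalue equation this excess must be balanced
by hopping terms, and only the few particles at the domain wall can hop. A
positive $\psi$ must therefore increase by a large factor $r$ with each hop
that spreads the wall. Two successive hops can also be made as one
second-neighbor hop, which enters the equation with the opposite sign.
Heuristically, the net contribution is then $r-Jr^2\le1/(4J)$ per hopping
particle, which is too small when $N$ is large.

The proof needs no information about such ratios. We construct $w\ge0$ such
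that the Hamiltonian, shifted by its ground state energy, maps $w$ to a
nonnegative vector. That vector is orthogonal to every ground state. This is
the easy direction of linear programming duality, and the work lies in finding
$w$. The proof of Theorem \ref{thm:lower} uses the usual ground state
representation, together with a comparison of quadratic forms along paths as
in \cite{DiSC93}.

Two cases remain open. First, for the square-lattice $J_1$--$J_2$ model we
exclude a lower bound on $J_c$ that is uniform over large tori, but we do not
treat tori of bounded aspect ratio. Second, at an individual $J\in(J_0,1]$ we
show that some amplitude is negative \emph{or zero}. The second alternative
cannot be dropped in general: the dimer ground states of the ring at $J=\frac12$
\cite{MaGh69} are nonnegative and have many zeros. The bound $J_c\le J_0$ shows
that the rule fails somewhere in $[0,J]$, for every $J>J_0$, even when zeros
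are allowed.

\section{Particle representation}\label{sec:particles}

\subsection{The eigenvalue equation}

Call the sites in $\eta$ \emph{particles} and the other sites \emph{holes}. A
pair $b\in E_1\cup E_2$ is \emph{active} if it contains one particle and one
hole. Exchanging them gives a configuration $\eta^b$. We call this a
\emph{short move} if $b\in E_1$ and a \emph{long move} if $b\in E_2$. Since the
graph is connected, short moves connect $\Omega$. For $i=1,2$, let $n_i(\eta)$
be the number of active pairs in $E_i$, and put
\[
(T_i\psi)(\eta)=\sum_{b\in E_i\text{ active}}\psi(\eta^b).
\]

We have $2\,\mathbf S_x\cdot\mathbf S_y-\frac12=P_{xy}-1$, where $P_{xy}$
exchanges the two spins. A short move changes the sign in \eqref{marshall},
and a long move preserves it. Thus $2H_J-\frac12(|E_1|+J|E_2|)$ acts on $\psi$
as the symmetric matrix
\begin{equation}\label{matrix}
\cH_J=-(n_1+Jn_2)-T_1+JT_2 .
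\end{equation}
Write $-\Delta_J$ for its smallest eigenvalue. The N\'eel configuration
$\eta=A$ has $n_1=|E_1|$ and $n_2=0$. The smallest eigenvalue is at most any
diagonal entry, so
\begin{equation}\label{energy}
\Delta_J\ge|E_1|.
\end{equation}
Since $\|P_{xy}-1\|\le2$ and $|E_2|\le D|E_1|$, we also have
\begin{equation}\label{norm}
\|\cH_J\|\le2(1+JD)|E_1|.
\end{equation}

\subsection{Nonnegative singlets and the Marshall branch}

\begin{lemma}\label{lem:neel}
Every nonzero singlet $\psi\ge0$ has $\psi(A)>0$. In particular, any two such
singlets have a strictly positive scalar product.
\end{lemma}

\begin{proof}
A singlet is annihilated by the total lowering operator. By \eqref{marshall},
this means that for every $\xi\subset V$ with $|\xi|=N/2-1$,
\[
\sum_{x\in A\setminus\xi}\psi(\xi\cup\{x\})
=\sum_{x\in B\setminus\xi}\psi(\xi\cup\{x\}).
\]
Suppose that $\psi(\eta)>0$ and that $\eta$ contains a site $y\in B$. Take
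$\xi=\eta\setminus\{y\}$. The right side is positive, so $\psi$ is positive at
a configuration with one more particle in $A$ than $\eta$ has. Repeating this
step leads to the configuration $A$.
\end{proof}

The singlets form a subspace that is invariant under every $\cH_J$. By
Rellich's theorem \cite[Chapter II, Section 6]{Ka66}, a real symmetric matrix
that depends linearly on $J\in\R$ has an orthonormal basis of eigenvectors that
is real-analytic in $J$, and the corresponding eigenvalues are real-analytic
too. Apply this on the singlet subspace. Let $\psi_J$ be the member of the
basis for which $\psi_0$ is the positive ground state of $\cH_0$, and let $e_J$
be its eigenvalue. We call $\psi_J$ the \emph{Marshall branch}.

The eigenvalue $e_0$ is simple. By analyticity, $e_J$ is a simple eigenvalue on
the singlet subspace for all $J$ outside a discrete set.

\begin{lemma}\label{lem:branch}
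If the sign rule holds at every point of $[0,a]$, then $\psi_J$ is a
nonnegative ground state for every $J\in[0,a]$.
\end{lemma}

\begin{proof}
The set of $J$ for which $\psi_J$ is a nonnegative ground state is closed and
contains $0$. Let $t\le a$ be maximal such that it contains $[0,t]$, and
suppose that $t<a$. Then there is a sequence $t_n\downarrow t$ outside this
set. For large $n$, the eigenvalue $e_{t_n}$ is simple on the singlet subspace.

Let $\phi_n\ge0$ be a normalized singlet ground state at $t_n$. Passing to a
subsequence, we may assume that $\phi_n\to\phi$, a nonnegative unit singlet.
Lemma \ref{lem:neel} gives $\langle\phi,\psi_t\rangle>0$, so
$\langle\phi_n,\psi_{t_n}\rangle>0$ for large $n$. These two eigenvectors
therefore have the same eigenvalue, and simplicity gives $\phi_n=\psi_{t_n}$.
This contradicts the choice of $t_n$.
\end{proof}

\section{Confinement}\label{sec:confinement}

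We look for a set of configurations with few active pairs, such that every
short move out of the set can be answered by a long move that ends deeper
inside it. We first show that such a set obstructs the sign rule, and then give
two constructions.

\subsection{Confining sets}

\begin{definition}\label{def:confining}
Let $m,k\ge1$. A nonempty set $\cS\subset\Omega$ is \emph{$(m,k)$-confining}
if there is a function $\Phi:\cS\to\Z$ with the following properties.
\begin{itemize}
\item[(C1)] $n_1+n_2\le m$ on $\cS$.
\item[(C2)] A short move between two elements of $\cS$ changes $\Phi$ by at
most one.
\item[(C3)] Suppose that $\zeta\notin\cS$ is reached from $\cS$ by a short
move. Then at most $k$ elements $\eta\in\cS$ are joined to $\zeta$ by a short
move. Moreover, a long move takes $\zeta$ to some $\zeta^*\in\cS$ that
satisfies $\Phi(\zeta^*)\le\Phi(\eta)-1$ for all these $\eta$.
\end{itemize}
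\end{definition}

\begin{proposition}\label{prop:main}
Let $\cS$ be $(m,k)$-confining, and suppose that $J_0:=2mk/|E_1|<1$. Then, for
every $J\in(J_0,1]$, every nonnegative ground state of $\cH_J$ vanishes on
$\cS$. Moreover, $J_c\le J_0$.
\end{proposition}

\begin{proof}
Fix $J\in(J_0,1]$ and put $\lambda=k/J\ge1$. Define $w=\lambda^{-\Phi}$ on
$\cS$ and $w=0$ elsewhere. Let
\begin{equation}\label{test}
u=(\cH_J+\Delta_J)w=(\Delta_J-n_1-Jn_2)\,w-T_1w+JT_2w .
\end{equation}

For $\eta\in\cS$, properties (C1) and (C2) give $T_1w(\eta)\le m\lambda
w(\eta)$. Using \eqref{energy} and $T_2w\ge0$, we obtain
\[
u(\eta)\ge(|E_1|-m-m\lambda)\,w(\eta)
\ge\Big(|E_1|-\frac{2mk}{J}\Big)w(\eta)>0 .
\]

Now let $\zeta\notin\cS$. If no short move joins $\zeta$ to $\cS$, then
$u(\zeta)=JT_2w(\zeta)\ge0$. Otherwise (C3) gives
\[
T_1w(\zeta)\le\frac k\lambda\,w(\zeta^*)=Jw(\zeta^*)\le JT_2w(\zeta),
\]
and again $u(\zeta)\ge0$.

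Every ground state $\psi$ satisfies
\[
\langle u,\psi\rangle=\langle w,(\cH_J+\Delta_J)\psi\rangle=0 .
\]
If $\psi\ge0$, then all terms on the left are nonnegative, so they all vanish.
Hence $\psi=0$ on $\cS$.

Finally, suppose that $J_c>J_0$. Choose $a$ with $J_0<a<\min(J_c,1)$ and fix
$\eta\in\cS$. By Lemma \ref{lem:branch} and what we have just proved,
$\psi_J(\eta)=0$ for all $J\in(J_0,a]$. The function $J\mapsto\psi_J(\eta)$ is
real-analytic, so it vanishes identically. This contradicts $\psi_0(\eta)>0$.
\end{proof}

\subsection{Walls cut along a matching}

\begin{lemma}\label{lem:matching}
Under the assumptions of Theorem \ref{thm:shell}, there is an $(m,k)$-confining
set with $m=2D^2|M|$ and $k=2(D-1)$.
\end{lemma}

\begin{proof}
Write the edges of $M$ as $\{u_i,v_i\}$, $1\le i\le|M|$, with $u_i\in\eta_0$.
For a set $I$ of indices, let $\eta_I$ be obtained from $\eta_0$ by moving the
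particle at $u_i$ to $v_i$ for each $i\in I$. Let $\cS$ be the set of all
$\eta_I$. Equivalently, $\cS$ consists of the configurations that have exactly
one particle on each edge of $M$ and agree with $\eta_0$ at the unmatched
sites.

Put $\Phi(\eta)=|\eta\setminus\eta_0|$ for every $\eta\in\Omega$. A short move
along an edge of $M$ changes $\Phi$ by one, and preserves both $\cS$ and its
complement. All other short moves preserve $\Phi$. In particular (C2) holds.

Every active pair of $\eta_I$ contains a matched site. Otherwise one of its
sites would lie in $\eta_0$ and the other outside. A path of length at most two
between them would then use an edge of $M$, and that edge would contain one of
the two sites. There are $2|M|$ matched sites, and each belongs to at most
$D+D(D-1)=D^2$ pairs. This proves (C1).

For (C3), let $\zeta\notin\cS$ be obtained from $\eta_I$ by moving a particle
from $x$ to a neighbor $y$. The edge $\{x,y\}$ is not in $M$, so there are two
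cases.
\begin{itemize}
\item If $x,y\notin\eta_0$, then $x=v_i$ for some $i\in I$. The long move from
$y$ to $u_i$ takes $\zeta$ to $\eta_{I\setminus\{i\}}$.
\item If $x,y\in\eta_0$, then $y=u_i$ for some $i\in I$. The long move from
$v_i$ to $x$ takes $\zeta$ to $\eta_{I\setminus\{i\}}$.
\end{itemize}
In both cases set $\zeta^*=\eta_{I\setminus\{i\}}$, so that
$\Phi(\zeta^*)=\Phi(\zeta)-1$.

In $\zeta$, the edge $\{u_i,v_i\}$ carries zero or two particles. Any short
move from $\zeta$ to $\cS$ must therefore use one of the $2(D-1)$ edges that
have exactly one endpoint in $\{u_i,v_i\}$. These edges are not in $M$, so the
move preserves $\Phi$. This proves (C3).
\end{proof}

\subsection{Diagonal walls on the square lattice}

On the square lattice, two collinear short moves do not form a long move, and
the preceding construction does not apply. We use a diagonal wall instead, and
bound the number of particles beyond each diagonal.

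Consider the infinite cylinder $\Z^2/(W,-W)\Z$. The \emph{level} of a site $x$
is $x_1+x_2$. Each level has $W$ sites, and consecutive levels are joined by
$2W$ edges. A \emph{front} is a configuration obtained from the step
$\{x:x_1+x_2\le0\}$ by moving finitely many particles. For a front $\xi$, let
$\nu_\xi(j)$ be the number of particles at level $j$, and put
\[
Y_\xi(j)=\sum_{i>j}\nu_\xi(i),\qquad Y_0(j)=W\max(-j,0),\qquad
\varphi(\xi)=\sum_{j\in\Z}\big(Y_\xi(j)-Y_0(j)\big).
\]
For $j\ge0$, the difference $Y_\xi(j)-Y_0(j)$ counts the particles above level
$j$. For $j\le0$, it counts the holes at levels at most $j$. A short move
changes exactly one value of $Y_\xi$, and changes it by one.

\begin{lemma}\label{lem:cap}
There is a function $K:\Z\to\Z$ with $K\ge Y_0$, with $K(j)=Y_0(j)$ for
$j\ge2W$ and for $j\le-2W-1$, and with
\begin{equation}\label{curvature}
K(j-2)+K(j+2)-2K(j)\le1\qquad\text{for all }j\in\Z .
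\end{equation}
\end{lemma}

\begin{proof}
Let $g(t)=\max(\lceil t/2\rceil,0)$ and
\[
K(j)=\sum_{i=1}^W\big[g(2i-j)+g(-2i-1-j)\big].
\]
Then $K\ge0$, with equality for $j\ge2W$. Since
\[
\Big\lceil\frac{2i-j}2\Big\rceil+\Big\lceil\frac{-2i-1-j}2\Big\rceil=-j,
\]
we also have $K(j)\ge-Wj$, with equality for $j\le-2W-1$.

The expression $g(t-2)+g(t+2)-2g(t)$ equals one for $t\in\{-1,0\}$ and zero
for all other integers. The $2W$ numbers $2i$ and $-2i-1$ are at mutual
distance at least two. Thus at most one of them contributes to the left side of
\eqref{curvature}.
\end{proof}

Let $\cF$ be the set of fronts with $Y_\xi\le K$. It contains the step. Each of
its members is full below level $-2W$ and empty above level $2W$.

\begin{lemma}\label{lem:front}
Suppose that a front $\zeta\notin\cF$ is reached from $\cF$ by a short move.
Then at most $2W$ short moves lead from $\zeta$ to $\cF$, and each lowers
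$\varphi$ by one. There is also a long move from $\zeta$ to $\cF$ that lowers
$\varphi$ by two.
\end{lemma}

\begin{proof}
The bound $Y_\zeta\le K$ fails at exactly one level $j$, and
$Y_\zeta(j)=K(j)+1$. A short move that restores the bound must take a particle
from level $j+1$ to level $j$. This proves the first assertion.

For the second, \eqref{curvature} gives
\begin{align*}
&\nu_\zeta(j-1)+\nu_\zeta(j)-\nu_\zeta(j+1)-\nu_\zeta(j+2)\\
&\qquad=Y_\zeta(j-2)+Y_\zeta(j+2)-2Y_\zeta(j)\\
&\qquad\le K(j-2)+K(j+2)-2K(j)-2<0 .
\end{align*}
Hence $\nu_\zeta(i+2)>\nu_\zeta(i)$ for some $i\in\{j-1,j\}$. Translation by
$(1,1)$ is a bijection from level $i$ to level $i+2$. There is therefore a hole
$x$ at level $i$ with a particle at $x+(1,1)$. Move this particle to $x$. This
long move lowers $Y_\zeta(i)$ and $Y_\zeta(i+1)$ by one and changes no other
value. One of these two levels is $j$, so the result lies in $\cF$.
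\end{proof}

\begin{lemma}\label{lem:square}
If $L\ge4W+6$, then the $J_1$--$J_2$ model on $T_{W,L}$ has an
$(m,k)$-confining set with $m=80W^2$ and $k=2W$.
\end{lemma}

\begin{proof}
Levels on $T_{W,L}$ are defined modulo $2L$. Let $\eta_0\in\Omega$ consist of
the levels $1,\dots,L$. Embed the part $|x_1+x_2|\le2W+2$ of the cylinder into
the torus in two ways:
\[
x\mapsto x+(L,0)\qquad\text{and}\qquad x\mapsto(1,0)-x .
\]
Both maps preserve edges and diagonals, and both carry the step to the
restriction of $\eta_0$. Their images, which we call \emph{windows}, are
disjoint because $L\ge4W+6$.

Let $\cS$ consist of the configurations that agree with a member of $\cF$ in
each window and with $\eta_0$ elsewhere. Each window has the same number of
particles as in $\eta_0$, so $\cS\subset\Omega$. Let $\Phi$ be the sum of
$\varphi$ over the two fronts.

Call a site \emph{central} if it is the image of some $x$ with
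$|x_1+x_2|\le2W$. Away from the central sites, every $\eta\in\cS$ consists of
one full band and one empty band. These are separated on each side by $4W+1$
central levels. Thus every active pair of $\eta$ contains a central site, and
in particular lies within one window. There are $2W(4W+1)$ central sites, and
each belongs to eight pairs. Since $16W(4W+1)\le80W^2$, this proves (C1).

It also shows that every move starting or ending in $\cS$ is a move of just one
of the two fronts. Property (C2) follows, because a short move changes
$\varphi$ by one. Property (C3) follows from Lemma \ref{lem:front}, applied to
the front that has left $\cF$.
\end{proof}

\section{Bounds on the critical coupling}\label{sec:proofs}

\subsection{Proofs of Theorems \ref{thm:shell} and \ref{thm:square}}

\begin{proof}[Proof of Theorem \ref{thm:shell}]
Here $|E_1|=DN/2$. For the set of Lemma \ref{lem:matching},
\[
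\frac{2mk}{|E_1|}=\frac{8D^2(D-1)|M|}{DN/2}=16D(D-1)\frac{|M|}N .
\]
Both assertions follow from Proposition \ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
The assumption $J_0<1$ implies $L>80W^2\ge4W+6$, so Lemma \ref{lem:square}
applies. Since $|E_1|=4WL$, it gives $2mk/|E_1|=80W^2/L$. We conclude by
Proposition \ref{prop:main}.
\end{proof}

\subsection{Persistence: proof of Theorem \ref{thm:lower}}

Every long move is a product of two short moves along adjacent edges. To move a
particle from $x$ to $z$ through a common neighbor $y$, use $x\to y$ and then
$y\to z$ if $y$ is a hole. If $y$ is a particle, use $y\to z$ and then
$x\to y$. Fix one such decomposition for each long move. A given short move is
the first step of at most $2D$ decompositions, and the second step of at most
$2D$.

Put $a=1/(50D|E_1|)$. Whenever $\psi_J>0$, let $R_J$ be the largest ratio
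$\psi_J(\eta')/\psi_J(\eta)$ over short moves $\eta\to\eta'$.

\begin{lemma}\label{lem:ratio}
For all $J\in[0,a]$ we have $\psi_J>0$ and $R_J\le6|E_1|$.
\end{lemma}

\begin{proof}
Suppose that $J\le a$ and $\psi_J>0$. The decompositions give
$T_2\psi_J\le2DR_J\,T_1\psi_J$, and \eqref{norm} gives $|e_J|\le3|E_1|$. The
eigenvalue equation for \eqref{matrix} then yields
\begin{equation}\label{bootstrap}
(1-2DJR_J)\,T_1\psi_J\le3|E_1|\,\psi_J .
\end{equation}

Let $U$ be the set of $J\in[0,a]$ for which the conclusion holds. By
\eqref{bootstrap}, $0\in U$.

The set $U$ is closed. At a limit point, $\psi_J$ is a nonnegative unit vector
with $\psi_J(\eta')\le6|E_1|\psi_J(\eta)$ for all short moves. Since short
moves connect $\Omega$, it has no zero.

The set $U$ is also open in $[0,a]$. Near a point of $U$ we have $\psi_J>0$ and
$R_J\le7|E_1|$. Then $2DJR_J<\frac12$, and \eqref{bootstrap} improves the bound
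to $R_J\le6|E_1|$. Hence $U=[0,a]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $J\le a$, and write $\psi=\psi_J$ and $R=R_J$. By Lemma \ref{lem:ratio},
$\psi$ is a positive singlet eigenvector. It remains to show that it is the
unique ground state.

Every vector has the form $f\psi$ for some $f:\Omega\to\R$. Put
\[
q(\eta,\eta')=\psi(\eta)\psi(\eta')\big(f(\eta')-f(\eta)\big)^2,
\]
and let $Q_1$ and $Q_2$ be the sums of $q$ over all ordered short moves and all
ordered long moves, respectively. The eigenvalue equation gives
\[
\langle f\psi,(\cH_J-e_J)f\psi\rangle=\tfrac12(Q_1-JQ_2).
\]
If a long move is decomposed as $\eta\to\eta'\to\eta''$, then $\psi(\eta)$ and
$\psi(\eta'')$ are both at most $R\psi(\eta')$. Therefore
\[
q(\eta,\eta'')\le2R\,\big[q(\eta,\eta')+q(\eta',\eta'')\big].
\]
Summing gives $Q_2\le8DRQ_1$. Since $8DRJ\le48/50$, we obtain
\[
\langle f\psi,(\cH_J-e_J)f\psi\rangle\ge\tfrac1{50}Q_1\ge0 .
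\]
The sum $Q_1$ vanishes only when $f$ is constant. Thus $e_J$ is the smallest
eigenvalue, and it is simple.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

On $(\Z/L\Z)^d$, take $\eta_0=\{x:1\le x_1\le L/2\}$. Its boundary is a
matching with $2L^{d-1}$ edges, and $D=2d$. Theorem \ref{thm:shell} gives (3).
The case $d=1$ is the upper bound in (1). The lower bound in (1) is
Theorem \ref{thm:lower} with $D=2$ and $|E_1|=N$.

The honeycomb torus has sites $A_{r,s}$ and $B_{r,s}$ with $r,s\in\Z/L\Z$,
where $A_{r,s}$ is adjacent to $B_{r,s}$, $B_{r-1,s}$ and $B_{r,s-1}$. Let
$\eta_0$ consist of all sites with $1\le s\le L/2$. Its boundary is a matching
with $2L$ edges. Here $D=3$ and $N=2L^2$, so Theorem \ref{thm:shell} gives (2).

Finally, (4) is Theorem \ref{thm:square} with $L=W^3$. \qed

\end{document}
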